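\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{KT}{Curvature concentration theorem}
\theoremstyle{definition}
\newtheorem*{defin*}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dV}{\,d\mathit{Vol}}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}

\begin{document}

\title{Curvature and bubble convergence without the energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the concentration of curvature along sequences of almost harmonic maps from surfaces. We prove that the curvature lost in the limit is exactly the curvature of the bubbles, each of which carries at least the sharp amount $2\pi$. This holds for every closed Riemannian target, for every Palais--Smale sequence, and for degenerating conformal structures, although the energy identity fails in this generality. The main tool is an interpolation inequality for Jacobians.
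\end{abstract}

\section{Introduction}
\label{intro}
Let $M$ be a closed Riemannian manifold, embedded isometrically in $\R^N$. The energy of a map $u$ from a closed Riemann surface $\Sigma$ to $M$ is the conformally invariant integral
$$
E(u)=\int_\Sigma e(u)\dV,\qquad e(u)=\tfrac12\abs{du}^2 .
$$
A sequence of harmonic maps of bounded energy need not converge strongly, since harmonic $2$-spheres, the {\em bubbles}, can split off at finitely many points~\cite{SaU}. By the {\em energy identity}~\cite{Jo,Pa}, they account for all the energy that disappears. Kokarev~\cite{Ko} found a counterpart of this picture for curvature. To a harmonic map into a K\"ahler manifold he attached a non-negative density, denoted here by $\tilde q_+(u)$, which measures the positive curvature of $M$ along $u$. His main result is the following.

\begin{KT}[\cite{Ko}]
Suppose that $M$ is K\"ahler, and that harmonic maps $u_n:\Sigma\to M$ of bounded energy converge to $u$ with bubbles at $x_1,\ldots,x_k$. Then, along a subsequence,
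$$
\tilde q_+(u_n)\dV\rightharpoonup\tilde q_+(u)\dV+\sum_{i=1}^k\tilde q_i\delta_{x_i},
$$
where $\tilde q_i\geqslant 2\pi$ is the sum of the integrals of $\tilde q_+$ over the bubbles at $x_i$.
\end{KT}

The argument in~\cite{Ko} rests on the Bochner formulas for K\"ahler targets and on the energy identity. The range of the latter is by now well understood. It holds for maps whose tension fields are bounded in $L^2$~\cite{DT} or in $L^p$ with $p>1$~\cite{WWZ}; see~\cite{LR,LS} for more general systems and for the quantisation of the angular energy. It fails for Palais--Smale sequences, for tension fields bounded in $L^1$, and for harmonic maps from degenerating surfaces~\cite{Pa}. In the last case the loss is computed in~\cite{Zhu}, and in~\cite{LLZ} for maps from degenerating tori with an $L^2$-control of the tension. All these positive results use small-energy regularity, which is not available for Palais--Smale sequences. In~\cite[Sect.~6]{Ko} it is asked whether curvature detects the energy lost on degenerating surfaces, and whether the absence of curvature in the necks can be proved without the energy identity.

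We show that the curvature identity holds in all of the situations where the energy identity has just been said to fail, and for all targets. Thus the answer to the first question is no, and to the second is yes. We work with a Riemannian density $q_+$. On K\"ahler targets it is at most $\tilde q_+$, and it equals $\tilde q_+$ for holomorphic maps. The reason behind the result is that curvature is dominated by area rather than by energy, and area turns out not to be lost in the necks. We derive this from the inequality
$$
\int_{\C}\abs{v_x\wedge v_y}\leqslant C\Big(\int_\C\abs{\Delta v}\Big)^{3/2}\Big(\sup_{a,r}\frac1r\int_{\abs{z-a}<r}\abs{\nabla v}\Big)^{1/2},
$$
which replaces the usual neck analysis. To our knowledge, both this inequality and the resulting area identity for Palais--Smale sequences are new.

The results are stated in Sect.~\ref{res}, with examples showing that the constant and the hypotheses on the tension are optimal. Sect.~\ref{prem} collects background material on the curvature density and on weak limits. In Sect.~\ref{jac} we prove the inequality above and use it to split Jacobians into bubbles. The proof of the main result, Theorem~\ref{MT}, is completed in Sect.~\ref{proofMT}.

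\section{Statements of the main results}
\label{res}
\subsection{Riemannian targets and the curvature density}
For $u\in W^{1,2}(\Sigma,M)$ let $u_1,u_2$ be the derivatives of $u$ along an oriented orthonormal frame of a conformal metric. We set $J(u)=u_1\wedge u_2\in\Lambda^2\R^N$, so that $\abs{J(u)}\leqslant e(u)$ is the area density.

\begin{defin*}
The {\em curvature density} of $u$ is the function
$$
q(u)=\frac{\langle R(u_1,u_2)u_2,u_1\rangle}{\abs{du}^2},
$$
where $R$ is the curvature tensor of $M$, and $q(u)=0$ where $du=0$. We write $q_+(u)=\max\{q(u),0\}$ and $Q_+(u)=\int q_+(u)\dV$.
\end{defin*}

The numerator is $\abs{J(u)}^2$ times a sectional curvature of $M$. Hence $\abs{q(u)}\leqslant C\abs{J(u)}$. The measure $q(u)\dV$ is conformally invariant. For harmonic spheres we have the following form of the Gauss--Bonnet theorem.

\begin{prop}
\label{qbound}
Let $\phi:S^2\to M$ be a non-constant harmonic map with total branching order $b$, second fundamental form $\mathrm{II}$ and induced area element $dA$. Then
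$$
Q_+(\phi)\geqslant\int_{S^2}q(\phi)\dV=\pi(2+b)+\frac14\int_{S^2}\abs{\mathrm{II}}^2dA\geqslant2\pi .
$$
In particular, $E(\phi)$ is bounded below by a positive constant depending only on $M$.
\end{prop}

\subsection{Curvature concentration for Palais--Smale sequences}
We allow the domain to vary. Let $\Sigma$ be a {\em nodal surface}, obtained from a closed, possibly disconnected, Riemann surface $(\hat\Sigma,\mathfrak j)$ by identifying finitely many pairs of points $p^\pm$. Closed Riemann surfaces $\Sigma_n$ {\em converge} to $\Sigma$ if there are the following data:
\begin{itemize}
\item holomorphic coordinates $z^\pm$, centred at the points $p^\pm$, which identify disjoint neighbourhoods of these points with the disc of radius $4$;
\item complex structures $\mathfrak j_n$ on $\hat\Sigma$ that converge smoothly to $\mathfrak j$ and equal $\mathfrak j$ on these discs;
\item for each node, non-zero complex numbers $t_n\to0$ such that $\Sigma_n$ is obtained from $(\hat\Sigma,\mathfrak j_n)$ by deleting the discs $\abs{z^\pm}\leqslant\abs{t_n}/4$ and gluing by $z^+z^-=t_n$.
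\end{itemize}
By the Deligne--Mumford theorem, every sequence of closed Riemann surfaces of bounded genus has a convergent subsequence; see~\cite{DM}, and~\cite{Wo} for these coordinates. (For tori one marks a point.) The case of a fixed surface, without nodes, is included.

Cutting along the circles $\abs{z^\pm}=\abs{t_n}^{1/2}$, we view $\Sigma_n$, up to a null set, as a subset of $\Sigma$. Measures on $\Sigma_n$ thus become measures on $\Sigma$. By a map on $\Sigma$ we mean a map on $\hat\Sigma$. Weak convergence of maps is understood in $W^{1,2}$ on compact sets away from the nodes.

\begin{defin*}
Maps $u_n\in W^{1,2}(\Sigma_n,M)$ of bounded energy have {\em bounded tension} if there are bounded numbers $\alpha_n$ and numbers $\varepsilon_n\to0$ such that
\begin{equation}
\label{tension}
\Big|\int_{\Sigma_n}\langle du_n,dV\rangle\dV\Big|\leqslant\alpha_n\norm{V}_{L^\infty}+\varepsilon_n\norm{dV}_{L^2}
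\end{equation}
for all $V\in W^{1,2}\cap L^\infty(\Sigma_n,\R^N)$ tangent to $M$ along $u_n$. They form a {\em Palais--Smale sequence} if, in addition, $\alpha_n\to0$.
\end{defin*}

Condition~\eqref{tension} is conformally invariant, and its left-hand side is the first variation of the energy. Our Palais--Smale condition holds whenever the tension fields tend to zero in $L^1$. On a fixed surface it also follows from the usual one, in which they tend to zero in the dual of $W^{1,2}$.

A {\em bubble} at $x\in\Sigma$ is a non-constant map $\phi\in W^{1,2}(S^2,M)$ that is a weak limit of rescalings $u_n(c_n+\lambda_nz)$, written in holomorphic coordinates on $\Sigma_n$. Here the points $c_n+\lambda_nz$ tend to $x$ for all $z\in\C$ with at most one exception. Rescalings that differ by a convergent sequence of affine maps are regarded as giving the same bubble.

\begin{theorem}
\label{MT}
Let $M$ be a closed Riemannian manifold, let closed Riemann surfaces $\Sigma_n$ converge to $\Sigma$, and let $u_n:\Sigma_n\to M$ be a Palais--Smale sequence. Then a subsequence converges weakly to a harmonic map $u$ and has finitely many bubbles, all of which are harmonic spheres. If $x_1,\ldots,x_k\in\Sigma$ are the points that carry bubbles, then
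$$
q_+(u_n)\dV\rightharpoonup q_+(u)\dV+\sum_{i=1}^kq_i\delta_{x_i}\quad\text{as measures on }\Sigma,
$$
where $q_i$ is the sum of the numbers $Q_+(\phi)\geqslant2\pi$ over the bubbles $\phi$ at $x_i$.
\end{theorem}

So curvature concentrates precisely where a harmonic sphere splits off. For Palais--Smale sequences the energy does not have this property, see Example~\ref{ex:geod}.

\subsection{Other densities and the loss of energy}
Theorem~\ref{MT} is a case of a more general identity. An {\em admissible density} is a Borel function $F(p,\xi)$ of a point $p\in M$ and a real-linear map $\xi=(\xi_1,\xi_2):\C\to T_pM$ such that
$$
F(p,\xi\circ\lambda)=\abs{\lambda}^2F(p,\xi)\quad\text{for all }\lambda\in\C,\qquad\abs{F(p,\xi)}\leqslant C\abs{\xi_1\wedge\xi_2}.
$$
We write $F(u)$ for $F(u,du)$. The densities $q$, $q_+$ and $\abs{J}$ are admissible and continuous.

\begin{theorem}
\label{GT}
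Let $\Sigma_n$ converge to $\Sigma$, and let $u_n:\Sigma_n\to M$ have bounded energy and bounded tension. Then a subsequence converges weakly to a map $u$ and has at most countably many bubbles $\phi_j$, at points $y_j\in\Sigma$, with $\sum E(\phi_j)<\infty$. Along this subsequence,
\begin{equation}
\label{identity}
F(u_n)\dV\rightharpoonup F(u)\dV+\sum_j\Big(\int_{S^2}F(\phi_j)\dV\Big)\delta_{y_j}
\end{equation}
for every admissible density $F$ that is continuous at almost every value of $(u,du)$ and of each $(\phi_j,d\phi_j)$. For a Palais--Smale sequence the bubbles are finite in number, and $u$ and the $\phi_j$ are harmonic.
\end{theorem}

Here ``almost every'' refers to the domains of the maps. In particular, the areas of the $u_n$ converge to the total area of $u$ and the bubbles, and so do the associated varifolds in $M$.

The theorem also tells how much energy is lost. Let $H(u)$ be the norm of the Hopf differential, normalised in a holomorphic coordinate as
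$$
H(u)=\abs{\tfrac12(\abs{u_x}^2-\abs{u_y}^2)-i\langle u_x,u_y\rangle}.
$$

\begin{corollary}
\label{cor:energy}
Along the subsequence in Theorem~\ref{MT},
$$
E(u_n)-E(u)-\sum_jE(\phi_j)=\int_{\Sigma_n}H(u_n)\dV-\int_{\Sigma}H(u)\dV+o(1).
$$
In particular, the energy identity holds for every Palais--Smale sequence with $\int H(u_n)\dV\to0$, whether or not the domains degenerate.
\end{corollary}

The role of the Hopf differential is familiar under stronger hypotheses on the tension~\cite{Pa,Zhu,LS,LLZ}, and for min-max sequences improved by harmonic replacement~\cite{CM}. Finally, we return to the density of~\cite{Ko}, whose definition is recalled in Sect.~\ref{prem}.

\begin{corollary}
\label{cor:kahler}
In Theorem~\ref{MT} suppose that $M$ is K\"ahler. Then the singular part of any weak limit of $\tilde q_+(u_n)\dV$ has the form $\sum\tilde q_i\delta_{x_i}$ with $\tilde q_i\geqslant q_i\geqslant2\pi$. Identity~\eqref{identity} holds for $F=\tilde q_+$ if all the $u_n$ are holomorphic, or if no non-constant component of $u$ and no bubble is holomorphic or anti-holomorphic.
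\end{corollary}

In the remaining case we do not determine the limit of $\tilde q_+(u_n)\dV$. The identity can then fail in our setting, because $\tilde q_+$ is discontinuous; see Sect.~\ref{rem}. This is why we prefer $q_+$.

\begin{example}
For the maps $u_n(z)=nz$ of the round sphere to itself, $q_+(u_n)\dV\rightharpoonup2\pi\delta_0$. Hence the constant $2\pi$ is sharp.
\end{example}

\begin{example}
\label{ex:geod}
This is a variant of Parker's examples~\cite{Pa}. Let $\gamma$ be a unit speed geodesic in $M$. Put $u_n=\gamma(f_n)$, where
$$
f_n(z)=(\log n)^{-1/2}\min\{\log n,\log(1/\abs z)\}
$$
in a coordinate disc $\abs z<1$, and $f_n=0$ elsewhere. The first variation in the direction $V$ equals $\int\nabla f_n\cdot\nabla\langle V,\gamma'(f_n)\rangle$, and $\Delta f_n$ is a measure of mass $4\pi(\log n)^{-1/2}$. So this is a Palais--Smale sequence. Its energy $\pi$ concentrates at the origin, while there are no bubbles and $q(u_n)\equiv0$.
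\end{example}

\begin{example}
Suppose that a plane in $T_pM$ has positive curvature. Let $\psi$ be a smooth map from $\C$ to this plane, supported in the unit disc, with $J(\psi)\not\equiv0$. Place $k_n\to\infty$ rescaled copies of $k_n^{-1/2}\psi$ in disjoint discs that shrink to a point, and compose with $\exp_p$. The resulting maps have bounded energy and tend to $p$ uniformly, so they have no bubbles. Yet $q_+(u_n)\dV$ tends to a non-zero atom.

Here~\eqref{tension} holds with $\varepsilon_n=0$ and $\alpha_n=O(k_n^{1/2})$, and $k_n$ may grow as slowly as we wish. It also holds with $\alpha_n=0$ and $\varepsilon_n$ an arbitrarily small constant, if $\psi$ is small. Thus neither hypothesis on $\alpha_n$ and $\varepsilon_n$ in Theorem~\ref{GT} can be relaxed. Taking $k_n=1$ and $\psi$ small, we see that the bound $q_i\geqslant2\pi$ fails if the tension is merely bounded.
\end{example}

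\section{Almost harmonic maps into Riemannian manifolds}
\label{prem}
\subsection{Properties of the curvature density}
\begin{proof}[Proof of Prop.~\ref{qbound}]
A non-constant harmonic sphere is a conformal branched minimal immersion~\cite{SaU}. Conformality gives $q(\phi)\dV=\frac12K_M\,dA$, where $K_M$ is the sectional curvature of $M$ on the tangent plane. By the Gauss equation, the induced metric has curvature $K_M-\frac12\abs{\mathrm{II}}^2$. By the Gauss--Bonnet formula for branched metrics, the integral of this curvature is $2\pi(2+b)$. This proves the formula. The energy bound follows from $q_+\leqslant Ce$.
\end{proof}

Now let $M$ be K\"ahler, with complex structure $I$. Put $X=\frac12(u_1-Iu_2)$ and $Y=\frac12(u_1+Iu_2)$, so that $\abs X^2=\abs{\partial u}^2$ and $\abs Y^2=\abs{\bar\partial u}^2$. In real notation the densities of~\cite{Ko} are
$$
q'=\frac{\langle R(u_1,u_2)IX,X\rangle}{2\abs X^2},\qquad q''=-\frac{\langle R(u_1,u_2)IY,Y\rangle}{2\abs Y^2},\qquad\tilde q_+=q'_++q''_+,
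$$
with $q'=0$ where $X=0$ and $q''=0$ where $Y=0$. They are admissible, and they are continuous except where exactly one of $X$, $Y$ vanishes. We have $u_1=X+Y$ and $u_2=I(X-Y)$, and the endomorphism $R(u_1,u_2)I$ is symmetric. Therefore
$$
q\cdot(\abs X^2+\abs Y^2)=q'\abs X^2+q''\abs Y^2 .
$$
It follows that
\begin{equation}
\label{compare}
q_+\leqslant\tilde q_+\leqslant C\abs J,\qquad\text{and}\quad q_+=\tilde q_+\ \text{ where }X=0\text{ or }Y=0 .
\end{equation}

\subsection{Weak limits}
We work in an open set $U\subset\C$. Let $\Pi(p)$ be the orthogonal projection onto $T_pM$. For $u:U\to M$ put
$$
\Omega=\Pi(u)\nabla\Pi(u)-(\nabla\Pi(u))\Pi(u).
$$
This matrix of vector fields is antisymmetric, and $\abs\Omega\leqslant C\abs{\nabla u}$. Since $\Pi\nabla u=\nabla u$ and $\Pi(\nabla\Pi)\Pi=0$, for compactly supported $\psi\in W^{1,2}\cap L^\infty(U,\R^N)$ we have
\begin{equation}
\label{Tu}
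T_u(\psi):=\int\nabla u\cdot\nabla(\Pi(u)\psi)=\int\nabla u\cdot\nabla\psi-\int(\Omega\cdot\nabla u)\cdot\psi .
\end{equation}
For maps of bounded energy, inequality~\eqref{tension} gives
\begin{equation}
\label{Tbound}
\abs{T_{u_n}(\psi)}\leqslant(\alpha_n+C\varepsilon_n)\norm\psi_{L^\infty}+\varepsilon_n\norm{\nabla\psi}_{L^2}.
\end{equation}

For errors that are small in $W^{-1,2}$ the next lemma is due to Bethuel~\cite{Be}; see also~\cite{FMS}. We check that Rivi\`ere's proof~\cite{Ri} covers our case.

\begin{lemma}
\label{weak}
Let $u_n:U\to M$ have bounded energy, satisfy~\eqref{Tbound} with $\alpha_n,\varepsilon_n\to0$, and converge weakly to $u$. Then $u$ is a smooth harmonic map.
\end{lemma}
\begin{proof}
We use~\cite[Th.~I.4]{Ri}. It states that if $\Omega$ is antisymmetric and $\norm\Omega_{L^2}$ on a disc is below a constant depending on $N$, then there are matrix functions $A,B\in W^{1,2}$ on this disc with
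$$
\nabla A-A\Omega=\nabla^\perp B,\qquad\norm{\nabla A}_{L^2}+\norm{\nabla B}_{L^2}+\norm{\operatorname{dist}(A,SO(N))}_{L^\infty}\leqslant C\norm\Omega_{L^2}.
$$
After passing to a subsequence, all but finitely many points of $U$ have a disc on which this applies to every $\Omega_n$ with $n$ large, with $A_n$ within $1/2$ of $SO(N)$. Normalise $B_n$ to have mean zero. By~\eqref{Tu}, for smooth $\psi$ supported in this disc,
\begin{equation}
\label{cons}
T_{u_n}(A_n^t\psi)=\int A_n\nabla u_n\cdot\nabla\psi+\int(\nabla^\perp B_n\cdot\nabla u_n)\cdot\psi .
\end{equation}
The left-hand side tends to zero, since $A_n^t\psi$ is bounded in $W^{1,2}\cap L^\infty$.

Let $A,B$ be weak limits of $A_n,B_n$. We may assume that $A_n\to A$ and $u_n\to u$ boundedly almost everywhere. Then $\Omega_n\rightharpoonup\Omega$ in $L^2$ and $\nabla A-A\Omega=\nabla^\perp B$. By the weak continuity of Jacobians, the right-hand side of~\eqref{cons} tends to $T_u(A^t\psi)$. Thus $T_u(A^t\psi)=0$, and by mollification this extends to compactly supported $\psi\in W^{1,2}\cap L^\infty$. Since $A^{-1}\in W^{1,2}\cap L^\infty$, we get $T_u=0$ on the disc.

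So $u$ is weakly harmonic away from a finite set. It is smooth there by H\'elein's theorem~\cite{He}. Isolated singularities of harmonic maps of finite energy are removable~\cite{SaU}, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{MT}: compactness of Jacobians}
\label{jac}
\subsection{The key inequality}
In this section $v\in W^{1,2}_{loc}(\C,\R^N)$, $J(v)=v_x\wedge v_y$ and $\Delta=\partial_x^2+\partial_y^2$. We write $\norm\mu$ for the total variation of a measure, $D(a,r)$ for an open disc, and $D_r=D(0,r)$. Set
$$
[v]=\sup_{a,r}\frac1r\int_{D(a,r)}\abs{\nabla v}.
$$
The quantities $[v]$, $\norm{\nabla v}_{L^2}$, $\norm{\Delta v}$ and $\norm{J(v)}_{L^1}$ are invariant under the changes of variable $z\mapsto c+\lambda z$.

\begin{lemma}
\label{ML}
There is an absolute constant $C$ such that, if $\nabla v\in L^2(\C)$ and $\Delta v$ is a finite measure, then
$$
\int_\C\abs{J(v)}\leqslant C\norm{\Delta v}^{3/2}[v]^{1/2}.
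$$
\end{lemma}

We begin with some estimates for potentials. Let $\Gamma(z)=z/(2\pi\abs z^2)$ be the gradient of the fundamental solution. For $p\in\C$ denote by $\partial_p$ the derivative along the unit vector field orthogonal to $z-p$.

\begin{prop}
\label{pot}
Let $\mu$ be a finite $\R^N$-valued measure on $\C$, and let $\nabla w=\Gamma*\mu$. Then for every $p\in\C$
$$
[w]\leqslant\norm\mu,\qquad\int_\C\abs{J(w)}\leqslant\frac18\norm\mu^2,\qquad\int_\C\frac{\abs{\partial_pw}}{\abs{z-p}}\leqslant\frac\pi2\norm\mu .
$$
Moreover, if $\nabla v\in L^2(\C)$ and $\Delta v=\mu$, then $\nabla v=\Gamma*\mu$.
\end{prop}
\begin{proof}
The first bound holds because the integral of $\abs\Gamma$ over any disc of radius $r$ is at most $r$. For the other two we use the identity
\begin{equation}
\label{kernel}
\int_\C\abs{\Gamma(z-\zeta)\wedge\Gamma(z-\zeta')}dxdy=\frac14\qquad(\zeta\ne\zeta');
\end{equation}
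for $\zeta=\zeta'$ the integrand vanishes. To verify it, send $z$ to the pair of angles at $\zeta$ and $\zeta'$ of the triangle $\zeta\zeta'z$. The absolute Jacobian of this map is $4\pi^2$ times the integrand. The map takes each half-plane bounded by the line $\zeta\zeta'$ bijectively onto a triangle of area $\pi^2/2$. This gives~\eqref{kernel}; the change of variables is the one used by Passare~\cite{Ps} to compute the area of the amoeba of a line.

Symmetrising in $\zeta$ and $\zeta'$, we have
$$
J(w)(z)=\frac12\iint\big(\Gamma(z-\zeta)\wedge\Gamma(z-\zeta')\big)\,d\mu(\zeta)\wedge d\mu(\zeta').
$$
Also, $\abs{\partial_pw}/\abs{z-p}=2\pi\abs{\Gamma(z-p)\wedge\nabla w}$. Both bounds now follow from~\eqref{kernel} and Fubini's theorem.

Finally, the components of $\nabla v-\Gamma*\mu$ are harmonic, and their averages over discs of radius $r$ are $O(1/r)$. Hence they vanish.
\end{proof}

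\begin{proof}[Proof of Lemma~\ref{ML}]
Mollification increases neither $\norm{\Delta v}$ nor $[v]$, and it approximates $J(v)$ in $L^1$. So we may suppose that $v$ is smooth and $\mu=\Delta v$ has a bounded density. Put $m=\norm\mu$ and $\delta=[v]$. We may assume $\delta>0$, and $\delta\leqslant m$ by Prop.~\ref{pot}. Set $\kappa=\frac12\sqrt{m\delta}<m$.

\medskip\noindent
{\em Step~1: choosing centres.}
Call a disc {\em heavy} if its $\abs\mu$-measure is at least $\kappa$. Heavy discs exist, and their radii are bounded below. Choose heavy discs one by one. Each is to be disjoint from those already chosen, with radius at most twice the infimum of the radii of such discs. The process stops after at most $m/\kappa$ steps. Let $P$ be the set of the centres, and let $d(z)=\operatorname{dist}(z,P)$.

Every heavy disc $D(a,r)$ meets a chosen one, and the first chosen disc that it meets has radius at most $2r$. Hence $d(a)\leqslant3r$. In particular, no disc $D(a,d(a)/5)$ is heavy.

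\medskip\noindent
{\em Step~2: a Whitney covering.}
Take a maximal family of points $a_i\notin P$ for which the discs $D(a_i,d(a_i)/50)$ are disjoint. Put $r_i=d(a_i)/10$, $B_i=D(a_i,r_i)$ and $2B_i=D(a_i,2r_i)$. Since $d$ is $1$-Lipschitz, the $B_i$ cover $\C\setminus P$, and the $2B_i$ have bounded overlap. The numbers $m_i=\abs\mu(2B_i)$ therefore satisfy
\begin{equation}
\label{mi}
m_i<\kappa,\qquad\sum_im_i\leqslant Cm .
\end{equation}

\medskip\noindent
{\em Step~3: the estimate on one disc.}
Fix $i$ and write $v=w+h$, where $\nabla w=\Gamma*(\mu|_{2B_i})$. Then $h$ is harmonic in $2B_i$. By Prop.~\ref{pot} and the mean value inequality,
$$
\int_{B_i}\abs{J(w)}\leqslant m_i^2,\qquad\int_{2B_i}\abs{\nabla w}\leqslant2r_im_i,\qquad\sup_{B_i}\abs{\nabla h}\leqslant\frac{C(\delta+m_i)}{r_i}.
$$
Let $p\in P$ be a point nearest to $a_i$, so that $\abs{z-p}\leqslant11r_i$ on $B_i$. We have
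$$
\abs{J(v)}\leqslant\abs{J(w)}+\abs{\nabla w}\abs{\nabla h}+\abs{\nabla h}\abs{\partial_ph},
$$
and on $B_i$
$$
\abs{\nabla h}\abs{\partial_ph}\leqslant\frac{C(\delta+m_i)}{r_i}\abs{\partial_ph}\leqslant\frac{Cm_i}{r_i}\abs{\nabla h}+\frac{C\delta}{r_i}\big(\abs{\nabla w}+\abs{\partial_pv}\big).
$$
Integrating, we obtain
$$
\int_{B_i}\abs{J(v)}\leqslant Cm_i(m_i+\delta)+C\delta\int_{B_i}\sum_{p\in P}\frac{\abs{\partial_pv}}{\abs{z-p}}.
$$

\medskip\noindent
{\em Step~4: summation.}
We sum over $i$, using~\eqref{mi}, the bounded overlap, and the third bound of Prop.~\ref{pot} at each of the at most $m/\kappa$ points of $P$. The result is
$$
\int_\C\abs{J(v)}\leqslant Cm(\kappa+\delta)+C\delta m^2/\kappa\leqslant Cm^{3/2}\delta^{1/2}.\qedhere
$$
\end{proof}

\subsection{Splitting Jacobians into bubbles}
We now extract bubbles by the scheme of Brezis--Coron~\cite{BC} and G\'erard~\cite{Ge}, with Lemma~\ref{ML} controlling the remainder.

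A {\em frame} is a sequence of maps $g_n(z)=c_n+\lambda_nz$ with $\lambda_n\in\C\setminus\{0\}$. Two frames $g$ and $g'$ are {\em orthogonal} if $g_n^{-1}g_n'$ leaves every compact subset of the affine group. A map $\phi$, defined up to a constant, is the {\em profile} of $v_n$ in the frame $g$ if $\nabla(v_n\circ g_n)\rightharpoonup\nabla\phi$ in $L^2$. We use two standard facts.
\begin{itemize}
\item[(a)] If $g,g'$ are orthogonal and $\nabla\phi\in L^2$, then $\abs{\nabla(\phi\circ g_n^{-1}g_n')}$ tends to zero weakly in $L^2$, and hence in $L^1_{loc}$. This follows by approximating $\abs{\nabla\phi}$ by bounded functions of compact support.
\item[(b)] If $\norm{\nabla v_n}_{L^2}+\norm{\Delta v_n}$ is bounded, then $\nabla v_n$ is precompact in $L^1_{loc}$. Indeed, $\nabla v_n=\Gamma*\Delta v_n$, and the translates of $\Gamma$ form a precompact set in $L^1_{loc}$.
\end{itemize}

\begin{prop}
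\label{split}
Suppose that $\nabla v_n$ is bounded in $L^2(\C)$, and that for some $m>0$ and positive numbers $\varepsilon_n\to0$
\begin{equation}
\label{hyp}
\Big|\int\nabla v_n\cdot\nabla\psi\Big|\leqslant m\norm\psi_{L^\infty}+\varepsilon_n\norm{\nabla\psi}_{L^2}\qquad\text{for all }\psi\in C^\infty_c(\C,\R^N).
\end{equation}
Then, along a subsequence, there are at most countably many pairwise orthogonal frames $g^j$, with profiles $\phi^j$, such that:
\begin{itemize}
\item[(i)] $\sum_j\norm{\nabla\phi^j}_{L^2}^2<\infty$, and $\nabla(v_n\circ g_n^j)\to\nabla\phi^j$ in $L^1_{loc}$ for each $j$;
\item[(ii)] the profile in any frame orthogonal to all the $g^j$ is constant;
\item[(iii)] with $\phi^j_n=\phi^j\circ(g_n^j)^{-1}$, we have $J(v_n)-\sum_jJ(\phi_n^j)\to0$ in $L^1(\C)$.
\end{itemize}
Finitely many pairwise orthogonal frames may be prescribed as members of the family, and the profiles in all its other frames are non-constant.
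\end{prop}
\begin{proof}
{\em Step~1: a reduction.}
By the Hahn--Banach theorem, the functional in~\eqref{hyp} has the form $-\int\psi\cdot d\mu_n+\int W_n\cdot\nabla\psi$ with $\norm{\mu_n}\leqslant m$ and $\norm{W_n}_{L^2}\leqslant\varepsilon_n$. Projecting $W_n$ onto the $L^2$-closure of the gradients of test functions, we may suppose that $W_n=\nabla s_n$. Replacing $v_n$ by $v_n-s_n$ affects none of the conclusions. So we assume that $\norm{\Delta v_n}\leqslant m$. Every profile $\phi$ then satisfies $\norm{\Delta\phi}\leqslant m$, and~(b) gives the convergence in~(i).

\medskip\noindent
{\em Step~2: extraction.}
We start from the prescribed frames and pass to subsequences freely. Given pairwise orthogonal frames $g^1,\ldots,g^k$ and their profiles, set
$$
w_n^k=v_n-\sum_{j\leqslant k}\phi^j_n,\qquad\delta_k=\limsup_n\,[w_n^k].
$$
By~(a), the profile of $w_n^k$ in each of these frames is constant. If $\delta_k=0$, we stop. Otherwise, along a subsequence, there is a frame $g^{k+1}$ with $\int_{D_1}\abs{\nabla(w_n^k\circ g_n^{k+1})}\geqslant\delta_k/2$ in which $w_n^k$ has a profile $\phi^{k+1}$. By~(b),
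\begin{equation}
\label{big}
\int_{D_1}\abs{\nabla\phi^{k+1}}\geqslant\delta_k/2 .
\end{equation}
Since this profile is non-constant, $g^{k+1}$ is orthogonal to the earlier frames. By~(a), $\phi^{k+1}$ is then also the profile of $v_n$.

If the process does not stop, we take a diagonal subsequence. For each $k$ we have
$$
\norm{\nabla v_n}_{L^2}^2=\sum_{j\leqslant k}\norm{\nabla\phi^j}_{L^2}^2+\norm{\nabla w^k_n}_{L^2}^2+o(1).
$$
This completes the proof of~(i), and with~\eqref{big} it shows that $\delta_k\to0$. A profile $\phi$ as in~(ii) is a profile of every $w_n^k$, so $[\phi]\leqslant\delta_k$ for all $k$. This proves~(ii).

\medskip\noindent
{\em Step~3: the Laplacians of the remainders.}
We claim that $\sum_{j\leqslant k}\norm{\Delta\phi^j}\leqslant m$ for every $k$. Along a subsequence, each pair $i\ne j$ falls into one of two cases. Either the discs $g_n^i(D_r)$ and $g_n^j(D_r)$ are eventually disjoint for every $r$, or one of $(g^j_n)^{-1}g_n^i$ and $(g^i_n)^{-1}g_n^j$ converges to a constant map. Let $Z$ be the finite set of these constants, for $i,j\leqslant k$.

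If $O$ is a bounded open set whose closure misses $Z$, then the sets $g_n^j(O)$, $j\leqslant k$, are disjoint for large $n$. By lower semicontinuity, $\sum_{j\leqslant k}\abs{\Delta\phi^j}(O)\leqslant m$. The measures $\Delta\phi^j$ have no atoms, because $\nabla\phi^j\in L^2$ and points have zero capacity. The claim follows, and hence $\norm{\Delta w_n^k}\leqslant2m$.

\medskip\noindent
{\em Step~4: the Jacobians.}
By Lemma~\ref{ML},
$$
\limsup_n\norm{J(w_n^k)}_{L^1}\leqslant Cm^{3/2}\delta_k^{1/2}.
$$
The difference $J(v_n)-\sum_{j\leqslant k}J(\phi^j_n)-J(w_n^k)$ is bounded by the sum of the products $\abs{\nabla\phi_n^i}\abs{\nabla\phi_n^j}$, $i\ne j$, and $\abs{\nabla\phi_n^j}\abs{\nabla w_n^k}$. The former tend to zero in $L^1$ by~(a). So do the latter: by~(b), $\abs{\nabla(w_n^k\circ g_n^j)}$ tends to zero in $L^1_{loc}$, and hence weakly in $L^2$. Finally,
$$
\sum_{j>k}\norm{J(\phi_n^j)}_{L^1}\leqslant\sum_{j>k}\norm{\nabla\phi^j}^2_{L^2}.
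$$
Letting $n\to\infty$ and then $k\to\infty$ (or taking the last $k$), we obtain~(iii).
\end{proof}

\section{Proof of Theorem~\ref{MT}: the identity on nodal surfaces}
\label{proofMT}
\subsection{The local identity}
Let $u_n$ be as in Theorem~\ref{GT}. After passing to a subsequence, it converges weakly to a map $u$ of finite energy. We first prove~\eqref{identity} in the neighbourhood $W=\{\abs{z^\pm}<1\}$ of a node. In the coordinate $z=z^+$, the maps $u_n$ are defined on the annulus $U_n=\{\abs{t_n}/4<\abs z<4\}$, and $W$ corresponds to $U_n'=\{\abs{t_n}<\abs z<1\}$. Let $u^\pm$ be the map $u$ written in the coordinate $z^\pm$.

The same argument applies at a smooth point of $\Sigma$. There we use $\mathfrak j_n$-holomorphic coordinates that converge smoothly to a $\mathfrak j$-holomorphic one~\cite{AB}. We then take $U_n=D_4$, $U_n'=D_1$ and $t_n=0$, and omit everything that carries the index~$-$.

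\medskip\noindent
{\em Step~1: cutting off.}
Fix $\chi\in C^\infty_c(D_3)$ with $0\leqslant\chi\leqslant1$ and $\chi=1$ on $D_2$. Set
$$
\chi_n(z)=\chi(z)\chi(t_n/z),\qquad v_n=\chi_nu_n:\C\to\R^N .
$$
By conformal invariance, $\norm{\nabla\chi_n}_{L^2}+\norm{\Delta\chi_n}_{L^1}$ is bounded. Since $M$ is compact, $v_n$ is bounded in $L^\infty$ and $\nabla v_n$ is bounded in $L^2$. Further,
$$
\int\nabla v_n\cdot\nabla\psi=\int\nabla u_n\cdot\nabla(\chi_n\psi)-\int\psi\cdot(2\nabla\chi_n\cdot\nabla u_n+u_n\Delta\chi_n).
$$
Together with~\eqref{Tu} and~\eqref{Tbound}, this shows that $v_n$ satisfies~\eqref{hyp}.

We apply Prop.~\ref{split}, prescribing the frames $g_n^+(z)=z$ and $g_n^-(z)=t_nz$. Passing to a subsequence, we fix the additive constants so that $v_n\circ g_n^j\to\phi^j$ in $L^1_{loc}$. On $U_n'$ we then have $\phi_n^+(z)=u^+(z)$ and $\phi_n^-(z)=u^-(t_n/z)$.

\medskip\noindent
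{\em Step~2: locating the bubbles.}
Let $g^j$ be any other frame of the family. It is orthogonal to $g^\pm$. Hence, along a diagonal subsequence, there are constants $\zeta^\pm\in\C\cup\{\infty\}$ such that
$$
g_n^j(z)\to\zeta^+,\qquad t_n/g_n^j(z)\to\zeta^-,
$$
each locally uniformly away from at most one point. Then $\chi_n\circ g_n^j\to\chi(\zeta^+)\chi(\zeta^-)$. This number is non-zero, because $\phi^j$ is non-constant. So $\zeta^\pm$ are finite, and $\zeta^+\zeta^-=\lim t_n=0$. The pair $(\zeta^+,\zeta^-)$ thus determines a point $y_j\in\Sigma$, and the points $g_n^j(z)$, viewed in $\Sigma$, tend to $y_j$.

Let $\mathcal I$ consist of the indices $\pm$ and of those $j$ for which $\abs{\zeta^+},\abs{\zeta^-}\leqslant1$. For the latter indices, $v_n\circ g_n^j=u_n\circ g_n^j$ for large $n$ on each compact set that avoids the exceptional point. So $\phi^j$ takes values in $M$ and is a bubble at $y_j$. By Prop.~\ref{split}\,(ii), every bubble at a point of $W$ arises in this way. If $j\notin\mathcal I$, then for almost every $z$ the point $g_n^j(z)$ lies outside $U_n'$ for large $n$.

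\medskip\noindent
{\em Step~3: convergence of the densities.}
Let $F$ be as in Theorem~\ref{GT}. Define
$$
f_n=\Big|F(u_n)-\sum_{j\in\mathcal I}F(\phi_n^j)\Big|\quad\text{on }U_n',\qquad f_n=0\quad\text{elsewhere}.
$$
We claim that $\int f_n\to0$.

First, for every $j$ the rescaled function $\abs{\lambda_n^j}^2f_n\circ g_n^j$ tends to zero locally in measure. For $j\notin\mathcal I$ this follows from Step~2. Let $j\in\mathcal I$. On the preimage of $U_n'$, the difference $F(u_n\circ g_n^j)-F(\phi^j)$ tends to zero locally in measure, by Prop.~\ref{split}\,(i) and the continuity hypothesis. Each remaining term is bounded by $C\abs{\nabla(\phi_n^i\circ g_n^j)}^2$, which tends to zero locally in measure by~(a). The tails of the series are small in $L^1$, uniformly in $n$.

Second, put $\rho_n=J(v_n)-\sum_jJ(\phi^j_n)$. Admissibility gives $f_n\leqslant C\abs{\rho_n}+2C\sum_j\abs{J(\phi_n^j)}$, and therefore
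$$
f_n\leqslant C\abs{\rho_n}+\sum_j\min\big\{f_n,\,2C\abs{J(\phi_n^j)}\big\}.
$$
The first term tends to zero in $L^1$ by Prop.~\ref{split}\,(iii). After the change of variables $g_n^j$, the $j$-th term of the sum tends to zero locally in measure and is dominated by $2C\abs{J(\phi^j)}$. Since $\sum_j\norm{J(\phi^j)}_{L^1}<\infty$, dominated convergence proves the claim.

\medskip\noindent
{\em Step~4: passing to measures.}
Let $\eta$ be a continuous function on $\Sigma$ with compact support in $W$, and let $\eta_n$ be the corresponding function on $U_n'$. By Step~3,
$$
\int\eta_nF(u_n)=\sum_{j\in\mathcal I}\int(\eta_n\circ g_n^j)F(\phi^j)+o(1).
$$
By dominated convergence, the terms with the indices $\pm$ together tend to $\int\eta F(u)\dV$. The sum of the other terms tends to $\sum\eta(y_j)\int F(\phi^j)$. This is~\eqref{identity} in $W$.

\subsection{End of the proofs}
\begin{proof}[Proof of Theorems~\ref{GT} and~\ref{MT}]
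Cover $\Sigma$ by finitely many neighbourhoods $W$ as above, each node lying in only one of them. Choose one subsequence that works for all of them; it does not depend on $F$. Holomorphic changes of coordinates become affine after rescaling, so two neighbourhoods give the same bubbles at a common point. A partition of unity now yields~\eqref{identity}, and $\sum E(\phi_j)<\infty$ by Prop.~\ref{split}\,(i).

Suppose that $u_n$ is a Palais--Smale sequence. Condition~\eqref{tension} is conformally invariant, so Lemma~\ref{weak} applies both to $u_n$ and to its rescalings. Hence $u$ and the $\phi_j$ are harmonic away from finitely many points. These singularities are removable, since the energies are finite. By Prop.~\ref{qbound}, the energies of the bubbles are bounded below, so there are finitely many of them. This proves Theorem~\ref{GT}. Theorem~\ref{MT} is the case $F=q_+$, combined with Prop.~\ref{qbound}.
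\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:energy}]
We have $H^2+\abs J^2=e^2$, and so $0\leqslant e-H\leqslant\abs J$. Thus $e-H$ is a continuous admissible density. Harmonic spheres are conformal, so $H(\phi_j)=0$, and~\eqref{identity} becomes
\begin{equation}
\label{eH}
(e(u_n)-H(u_n))\dV\rightharpoonup(e(u)-H(u))\dV+\sum_jE(\phi_j)\delta_{y_j}.
\end{equation}
Comparing the total masses gives the formula. Away from the nodes $du_n\to du$ locally in measure, by Prop.~\ref{split}\,(i). So if $\int H(u_n)\dV\to0$, then $H(u)=0$ by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kahler}]
The first assertion follows from~\eqref{compare} and from~\eqref{identity} for $F=q_+$ and $F=\abs J$. If all the $u_n$ are holomorphic, then so are $u$ and the bubbles, and $\tilde q_+=q_+$ for all these maps. For a harmonic map that is neither holomorphic nor anti-holomorphic, $\partial u$ and $\bar\partial u$ have only isolated zeroes, see~\cite[Sect.~2]{Ko}. The density $\tilde q_+$ is also continuous at $\xi=0$. So in the second case the continuity hypothesis of Theorem~\ref{GT} holds for $F=\tilde q_+$.
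\end{proof}

\section{Concluding remarks}
\label{rem}
\noindent
{\em 1.} Let $u_n$ be harmonic maps from a fixed surface. Their Hopf differentials are holomorphic and bounded in $L^1$, so they converge uniformly to that of $u$. Then~\eqref{eH} is the classical energy identity, and the points $x_i$ of Theorem~\ref{MT} are exactly the points of energy concentration. Thus the energy identity, which is an input in~\cite{Ko}, is here a consequence.

\medskip\noindent
{\em 2.} Let $\Sigma$ be fixed, and let the tension fields be equi-integrable, for instance bounded in $L^p$ with $p>1$ or in $L\log L$. Their $L^1$-norms on shrinking discs tend to zero, so Lemma~\ref{weak} still applies to the rescaled maps. All conclusions of Theorem~\ref{MT} therefore hold, except that $u$ need not be harmonic.

\medskip\noindent
{\em 3.} The proviso in Corollary~\ref{cor:kahler} cannot be dropped. Let $M$ be a hyperbolic surface, and let $\Sigma_n\ne M$ tend to $M$ in Teichm\"uller space. The harmonic maps $u_n:\Sigma_n\to M$ homotopic to the identity are not holomorphic, and they converge smoothly to the identity. Almost everywhere
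$$
q''(u_n)=\tfrac12\big(\abs{\partial u_n}^2-\abs{\bar\partial u_n}^2\big)\to\tfrac12,
$$
whereas $\tilde q_+$ vanishes for the identity map.

\medskip\noindent
{\em 4.} Prop.~\ref{split} makes no reference to the target. It applies to solutions of bounded energy of any system with $\abs{\Delta v}\leqslant C\abs{\nabla v}^2$. On the other hand, our arguments need the domain to be a surface of bounded genus. We do not treat unbounded genus or domains of higher dimension, and we do not know whether the exponents in Lemma~\ref{ML} are the best possible.

\begin{thebibliography}{99}
\bibitem{AB} L.~Ahlfors, L.~Bers, Riemann's mapping theorem for variable metrics. {\em Ann. of Math.} {\bf 72} (1960), 385--404.

\bibitem{Be} F.~Bethuel, Weak limits of Palais--Smale sequences for a class of critical functionals. {\em Calc. Var. PDE} {\bf 1} (1993), 267--310.

\bibitem{BC} H.~Brezis, J.-M.~Coron, Convergence of solutions of $H$-systems or how to blow bubbles. {\em Arch. Rational Mech. Anal.} {\bf 89} (1985), 21--56.

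\bibitem{CM} T.~Colding, W.~Minicozzi, Width and finite extinction time of Ricci flow. {\em Geom. Topol.} {\bf 12} (2008), 2537--2586.

\bibitem{DM} P.~Deligne, D.~Mumford, The irreducibility of the space of curves of given genus. {\em Publ. Math. IH\'ES} {\bf 36} (1969), 75--109.

\bibitem{DT} W.~Ding, G.~Tian, Energy identity for a class of approximate harmonic maps from surfaces. {\em Comm. Anal. Geom.} {\bf 3} (1995), 543--554.

\bibitem{FMS} A.~Freire, S.~M\"uller, M.~Struwe, Weak compactness of wave maps and harmonic maps. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 15} (1998), 725--754.

\bibitem{Ge} P.~G\'erard, Description du d\'efaut de compacit\'e de l'injection de Sobolev. {\em ESAIM Control Optim. Calc. Var.} {\bf 3} (1998), 213--233.

\bibitem{He} F.~H\'elein, {\em Harmonic maps, conservation laws and moving frames.} 2nd ed., Cambridge University Press, 2002.

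\bibitem{Jo} J.~Jost, {\em Two-dimensional geometric variational problems.} Wiley, 1991.

\bibitem{Ko} G.~Kokarev, Curvature and bubble convergence of harmonic maps. arXiv:1005.3783.

\bibitem{LS} T.~Lamm, B.~Sharp, Global estimates and energy identities for elliptic systems with antisymmetric potentials. arXiv:1404.7709.

\bibitem{LR} P.~Laurain, T.~Rivi\`ere, Angular energy quantization for linear elliptic systems with antisymmetric potentials and applications. {\em Anal. PDE} {\bf 7} (2014), 1--41.

\bibitem{LLZ} J.~Li, L.~Liu, M.~Zhu, Asymptotic analysis for approximate harmonic maps from degenerating cylinders and applications to minimal surfaces. arXiv:2605.21202.

\bibitem{Pa} T.~Parker, Bubble tree convergence for harmonic maps. {\em J. Differential Geom.} {\bf 44} (1996), 595--633.

\bibitem{Ps} M.~Passare, How to compute $\sum1/n^2$ by solving triangles. {\em Amer. Math. Monthly} {\bf 115} (2008), 745--752.

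\bibitem{Ri} T.~Rivi\`ere, Conservation laws for conformally invariant variational problems. {\em Invent. Math.} {\bf 168} (2007), 1--22.

\bibitem{SaU} J.~Sacks, K.~Uhlenbeck, The existence of minimal immersions of $2$-spheres. {\em Ann. of Math.} {\bf 113} (1981), 1--24.

\bibitem{WWZ} W.~Wang, D.~Wei, Z.~Zhang, Energy identity for approximate harmonic maps from surface to general targets. {\em J. Funct. Anal.} {\bf 272} (2017), 776--803.

\bibitem{Wo} S.~Wolpert, The hyperbolic metric and the geometry of the universal curve. {\em J. Differential Geom.} {\bf 31} (1990), 417--472.

\bibitem{Zhu} M.~Zhu, Harmonic maps from degenerating Riemann surfaces. {\em Math. Z.} {\bf 264} (2010), 63--85.
\end{thebibliography}

\end{document}
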